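\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newcommand{\ve}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\uu}{\underline{u}}
\newcommand{\ov}{\overline}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{claim}[thm]{Claim}
\numberwithin{equation}{section}

\begin{document}

\title[H\"older continuous solutions on strongly pseudoconvex manifolds]{H\"older continuous solutions of the Monge-Amp\`ere equation on strongly pseudoconvex Hermitian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

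\begin{abstract}
Ko\l odziej and Nguyen proved that the Monge-Amp\`ere equation on a compact Hermitian manifold has a H\"older continuous solution exactly when it has local H\"older continuous subsolutions. We extend this to all strongly pseudoconvex Hermitian manifolds, in particular to Stein manifolds, with no condition on the mass of the measure or on the behaviour of the data at infinity. In the non-compact case no normalizing constant is needed, and subsolutions of exponent $\alpha$ yield a solution of every exponent below $\alpha/(n+1)$.
\end{abstract}

\maketitle

\section{Introduction}

On a compact Hermitian manifold, H\"older solvability of the complex Monge-Amp\`ere equation is a local property of the right hand side. This was shown by Ko\l odziej and Nguyen \cite[Theorem~1.3]{KN18}, after the K\"ahler case had been settled by Demailly et al.\ \cite{DD14}. Later work brought other characterizations \cite{KN21}, better exponents for $L^p$ densities \cite{LPT21, A1, A2}, degenerate background forms \cite{Da26} and the Dirichlet problem \cite{Ng18, KN23}. These results rely on compactness or on boundary data. On unbounded pseudoconvex domains \AA hag and Czy\.z \cite{AC12} find weak solutions when a global subsolution lies below a maximal function. Here we show that the local criterion survives on non-compact manifolds, with no hypothesis on the data at infinity.

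Let $(X,\omega)$ be a connected Hermitian manifold of dimension $n\geq 2$. It is {\em strongly pseudoconvex} if it has a smooth exhaustion function which is strictly plurisubharmonic (psh) outside a compact set. Compact manifolds, Stein manifolds and total spaces of negative line bundles over compact manifolds are examples. The form $\omega$ need not be closed or complete. We write $\omega_u=\omega+dd^cu$ and call a quasi-psh function $u$ {\em $\omega$-psh} if $\omega_u\geq0$. We denote by $C^\alpha(X)$ the space of functions which are $\alpha$-H\"older on each compact set. A function is {\em H\"older continuous} if it lies in $C^\alpha(X)$ for some $\alpha>0$.

\begin{defn}
For $0<\alpha<1$ let $\cM_\alpha$ be the set of positive Radon measures $\mu$ on $X$ such that near each point $\mu\leq (dd^cs)^n$ for some local psh function $s$ of class $C^\alpha$. Put $\cM=\bigcup_\alpha\cM_\alpha$.
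\end{defn}

For compact $X$ this is the class considered in \cite{KN18}. Our main result is the following.

\begin{thm}\label{thm:main}
Let $X$ be strongly pseudoconvex and let $\mu\neq0$ be a positive Radon measure, of finite or infinite mass. The equation
$$(\omega+dd^c\vphi)^n=c\,\mu$$
holds for some H\"older continuous $\omega$-psh function $\vphi$ and some constant $c>0$ if and only if $\mu\in\cM$.

If $X$ is not compact and $\mu\in\cM_\alpha$ (now $\mu=0$ is allowed), then there is a solution with $c=1$ which lies in $C^\gamma(X)$ for every $\gamma<\alpha/(n+1)$.
\end{thm}

The compact case is \cite[Theorem~1.3]{KN18}, and we do not reprove it. As a first application, densities of arbitrary growth are allowed.

\begin{cor}
Let $X$ be strongly pseudoconvex and not compact, and let $0\leq f\in L^p_{\rm loc}(X)$, $p>1$. Then $\omega_\vphi^n=f\omega^n$ for some H\"older continuous $\omega$-psh $\vphi$.
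\end{cor}

\begin{proof}
By \cite{GKZ08}, applied in coordinate balls, $f\omega^n\in\cM_\alpha$ with $\alpha=\alpha(n,p)$.
\end{proof}

On a Stein manifold the background form plays no role.

\begin{cor}\label{cor:stein}
Let $X$ be Stein and let $\theta$ be any smooth real $(1,1)$-form, for instance $\theta=0$. The range of $\vphi\mapsto(\theta+dd^c\vphi)^n$ on H\"older continuous $\theta$-psh functions is the convex cone $\cM$.
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:main} to $\omega=\theta+dd^c\rho$, with $\rho$ smooth and such that $\omega>0$. The set $\cM$ is a convex cone because local subsolutions can be added.
\end{proof}

In dimension two this property characterizes pseudoconvex domains.

\begin{cor}
A domain $X\subset\bC^2$ is pseudoconvex if and only if every $\mu\in\cM$ equals $(dd^cu)^2$ for some H\"older continuous psh function $u$ on $X$.
\end{cor}

\begin{proof}
One implication is Corollary~\ref{cor:stein}. Suppose that $X$ is not pseudoconvex. By \cite[Theorem~4.1.25]{Ho94} there are $a\in\partial X$ and a real quadratic polynomial $Q$ with $Q(a)=0$ and $dQ(a)\neq0$, whose Levi form is negative on the complex tangent line at $a$, such that $\{Q<0\}\subset X$ near $a$. For large $A$ and small $\ve$ the function $\psi=-Q+AQ^2-\ve|z-a|^2$ is psh in a ball around $a$, and $\psi\leq-\ve|z-a|^2$ on the part of this ball outside $X$.

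Let $\xi\geq 0$ be a cut-off function in the ball, equal to $1$ near $a$. For $0<t<1$ the function $\chi_t=\xi(\psi-t)_+^3$ has compact support in $X$. It is psh outside the compact set $L=\operatorname{supp}d\xi\cap\{\psi\geq0\}\subset X$. So for continuous psh $u$,
$$\int_X\chi_t(dd^cu)^2=-\int_X du\wedge d^cu\wedge dd^c\chi_t\leq C\int_Ldu\wedge d^cu\wedge dd^c|z|^2,$$
with $C$ independent of $t$. Hence $\int_X\chi_0(dd^cu)^2<\infty$. But $\{\chi_0>0\}$ accumulates at $a$, so some smooth volume form $\mu$ on $X$ has $\int_X\chi_0\,d\mu=\infty$.
\end{proof}

\begin{remark}
We do not know the best exponent in Theorem~\ref{thm:main}. An individual solution need not be better than $C^{\alpha/n}$. Indeed, the function $|z_1|^{\alpha/n}(1+|z_2|^2+\dots+|z_n|^2)$, of the type used in \cite{Pl05}, has Monge-Amp\`ere density $C|z_1|^{\alpha-2}$. We also leave open the case of weakly pseudoconvex manifolds, and that of local subsolutions whose exponents tend to zero at infinity.
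\end{remark}

The equation has no interior H\"older estimate, so even locally uniform convergence of solutions on an exhaustion would not prove the theorem. We prove instead an approximation theorem in H\"older norms (Proposition~\ref{prop:cap}). To enlarge a domain by a small bump we compose the solution with a holomorphic shear. The error is $\ve^\gamma$, while the new boundary data grow only like a power of $1/\ve$. A weighted estimate (Proposition~\ref{prop:holder}) shows that away from a small enough bump this power becomes as small as we wish. Thus no exponent is lost in the iteration.

The scheme of bumps goes back to Grauert. We use it as in Oka theory, from which we also borrow the idea of flattening the exhaustion at its critical points (see \cite{Fo17}). For shears see \cite{RR88}. The regularization is a local variant of the Kiselman-Demailly method \cite{Ki78, De94} used in \cite{DD14, KN18}.

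\section{Preliminaries}

From now on $X$ is strongly pseudoconvex and not compact, and $\mu\in\cM_\alpha$. By \cite{Gr62} there is a proper holomorphic map of $X$ onto a Stein space which contracts a compact analytic set $E\neq X$ to finitely many points and is biholomorphic elsewhere. Thus holomorphic functions separate each point of $X\setminus E$ from all other points, and $X$ has a smooth psh exhaustion function $\rho$ which is strictly psh on $X\setminus E$. Charts are always defined near the closures of the balls and polydiscs considered.

Besides the Bedford-Taylor theory \cite{BT82} we use four known facts.

\smallskip
\noindent(A) \cite[Corollary~3.4]{KN15} Let $u,v$ be $\omega$-psh in a relatively compact open subset $G$ of a chart and continuous on $\ov G$. If $\omega_u^n\leq\omega_v^n$ in $G$ and $v\leq u$ on $\partial G$, then $v\leq u$.

\smallskip
\noindent(B) Let $\theta_0,\theta_1$ be Hermitian metrics and let $v_j$ be bounded $\theta_j$-psh functions with $(\theta_j+dd^cv_j)^n\geq\nu$. Then every convex combination $T$ of the two currents $\theta_j+dd^cv_j$ satisfies $T^n\geq\nu$. For closed forms this follows from Dinew's inequality \cite{Di09}. In general, replace $\theta_j$ on small balls by a constant form between $\theta_j$ and $(1+\eta)\theta_j$, and let $\eta\to0$.

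\smallskip
\noindent(C) \cite[Theorems~1.2 and 1.4]{KN23} On a smooth compact Hermitian manifold with non-empty boundary, let $v$ be $\omega$-psh and H\"older continuous up to the boundary, with $\omega_v^n\geq\nu\geq 0$. Then $\omega_u^n=\nu$ has an $\omega$-psh solution which is H\"older continuous up to the boundary and has the same boundary values as $v$.

\smallskip
\noindent(D) Let $B$ be a coordinate ball and $q>n$. For each Borel set $Z\subset B$ there is a psh function $\psi\in C^0(\ov B)$, vanishing on $\partial B$, with $(dd^c\psi)^n={\bf 1}_Z\mu$ and $|\psi|\leq C\mu(Z)^{1/q}$, where $C$ is independent of $Z$. Indeed, by \cite{DNS10} we have $\mu\leq C_m\,{\rm cap}(\cdot,B)^m$ for all $m\geq 1$. Hence ${\bf 1}_Z\mu\leq C\mu(Z)^{n/q}{\rm cap}(\cdot,B)^2$, and Ko\l odziej's theorem \cite{Ko98} applies.

\begin{lem}\label{lem:sub}
There is a H\"older continuous function $\uu$ on $X$, of class $C^\alpha$ outside a compact set $K_0\supset E$, such that
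$$\tfrac12\omega+dd^c\uu\geq0,\qquad(\tfrac12\omega+dd^c\uu)^n\geq\mu.$$
\end{lem}

\begin{proof}
Let $B=\{|z|<1\}$ in a chart, and let $s$ be psh on $3B$ with $|s|\leq a$. Multiply $\max\{s,a(|z|^2-2)\}$ by a cut-off function supported in $3B$ and equal to $1$ on $2B$. The resulting function $\tilde s$ on $X$ equals $s$ on $B$, has the H\"older exponent of $s$, and satisfies $dd^c\tilde s\geq-Ca\,\omega$.

Cover $E$ by finitely many balls $B_i$ such that $\mu$ has a $C^\alpha$ subsolution near $\ov{3B_i}$. Since $E$ is locally pluripolar, it has a neighborhood $N\subset\bigcup B_i$ with $\mu(N)$ as small as we like. Let $\psi_i$ be given by (D) for the ball $3B_i$ and $Z=N\cap B_i$. It is H\"older continuous by (C) and (A), because the maximum above provides a subsolution with constant boundary values. For small $\mu(N)$ the function $u_0=\sum\tilde\psi_i$ is $\frac12\omega$-psh, and $(\frac12\omega+dd^cu_0)^n\geq\mu$ on $N$.

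Next cover $X\setminus N$ by balls $B'_j$ such that the balls $3B_j'\Subset X\setminus E$ form a locally finite family and carry bounded $C^\alpha$ subsolutions $s_j$. If $\lambda$ is smooth, convex and increases fast enough, then $u_1=\sum\tilde s_j+\lambda(\rho)$ is psh and $(dd^cu_1)^n\geq\mu$ on $X\setminus N$. Take $\uu=u_0+u_1$.
\end{proof}

We fix $\uu$ up to an additive constant, and we fix $K_0$. The next estimate is proved by localizing at a maximum point, as in \cite{Bl05}.

\begin{lem}\label{lem:stab}
Let $\Omega\Subset X$ be open and $q>n$. There is $c_0=c_0(\Omega,\omega,\mu,q)>0$ with the following property. Let $G\subset\Omega$ be open and $Z\subset G$ Borel. Let $u,v\in C^0(\ov G)$ be $\omega$-psh in $G$, with
$$\uu\leq u\ \text{ and }\ \omega_u^n\leq\mu\ \text{ in }G,\qquad \omega_v^n\geq\mu\ \text{ on }G\setminus Z,\qquad v\leq u\ \text{ on }\partial G.$$
If $0<\ve<1$ and $\mu(Z\cap\{v>u\})\leq c_0\ve^q$, then $(1-\ve)v+\ve\uu\leq u+\ve$ in $G$.
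\end{lem}

\begin{proof}
Fix finitely many coordinate balls whose halves cover $\ov\Omega$. Put $v_\ve=(1-\ve)v+\ve\uu$. Suppose that $v_\ve-u$ has maximum $m>\ve$, attained at $x_0\in G\cap\frac12B$, where $B$ is one of these balls. A small multiple $Q$ of $|z-x_0|^2$ satisfies $dd^cQ\leq\omega/2$ in $B$ and $Q\geq c_1$ on $\partial B$, with a uniform $c_1\in(0,1)$. Set
$$w=v_\ve-m+\ve(c_1-Q),\qquad D=G\cap B\cap\{w>u\}.$$
Then $x_0\in D\subset\{v>u\}$ and $w\leq u$ on $\partial D$. By (B), $\omega_w^n\geq\mu$ on $D\setminus Z$. Let $\psi$ be given by (D) for the set $Z\cap D$. Then $\omega_{w+\psi}^n\geq\mu$ on $D$, so $w+\psi\leq u$ there by (A). At $x_0$ this gives $c_1\ve\leq|\psi(x_0)|\leq Cc_0^{1/q}\ve$, which is false for small $c_0$.
\end{proof}

Taking $Z=\emptyset$, lowering $\uu$ and letting $\ve\to0$, we get the {\em comparison principle} on any $G\Subset X$: if $\omega_u^n\leq\mu\leq\omega_v^n$ in $G$ and $v\leq u$ on $\partial G$, then $v\leq u$.

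Estimates of the following kind, with smaller exponents, appear in \cite{DD14, DN14}.

\begin{lem}\label{lem:l1}
Let $K$ be a compact subset of a coordinate ball $B$. If $f$ is continuous and $\omega$-psh on $B$, and $|f|\leq M$ with $M\geq1$, then for $0<\delta\leq\delta_0$
$$\int_K\Big(\max_{|h|\leq\delta}f(z+h)-f(z)\Big)\,d\mu\leq CM\delta^\alpha.$$
The constants $C$ and $\delta_0$ do not depend on $f$ and $M$.
\end{lem}

\begin{proof}
The statement is local, so let $\mu\leq(dd^cs)^n$ with $s\in C^\alpha$. Adding $C|z|^2$ and rescaling, we may assume that $f$ is psh and $|f|\leq1$. Let $f_t,s_t$ be convolutions at scale $t$ with a smooth kernel $\chi\geq0$ which is positive on the closed unit ball. The smooth function $g=t^2\Delta f_t\geq0$ is the convolution of $f$ with $\Delta\chi$ at scale $t$. Splitting $\Delta\chi$ into positive and negative parts, we write $g$ as a difference of two uniformly bounded psh functions. For a cut-off function $\xi\geq 0$ equal to $1$ on $K$,
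$$\int\xi g\,(dd^cs)^n=\int\xi g\,(dd^cs_t)^n+\int(s-s_t)\,dd^c(\xi g)\wedge\sum_{j=0}^{n-1}(dd^cs)^j\wedge(dd^cs_t)^{n-1-j}.$$
Since $|s-s_t|\leq Ct^\alpha$, the last term is $O(t^\alpha)$ by the Chern-Levine-Nirenberg and Cauchy-Schwarz inequalities. The eigenvalues of $dd^cs_t$ lie in $[0,Ct^{\alpha-2}]$. Diagonalizing this form we get
$$g\,(dd^cs_t)^n\leq Ct^\alpha\,dd^cf_t\wedge(dd^cs_t)^{n-1},$$
so the first term is $O(t^\alpha)$ as well. Hence $N_t(z):=t^{2-2n}\int_{B(z,t)}\Delta f\leq Cg(z)$ satisfies $\int_KN_t\,d\mu\leq Ct^\alpha$.

Fix a small $t_0$ and put $t_j=2^{-j}t_0$. The Riesz decomposition of $f$ in $B(z,t_0)$ gives, for $|h|\leq\delta\leq t_0/2$,
$$f(z+h)-f(z)\leq C\delta+C\sum_{j\geq0}\min\{1,\delta/t_j\}\,N_{t_j}(z).$$
It remains to integrate, since $\sum_j\min\{1,\delta/t_j\}\,t_j^\alpha\leq C\delta^\alpha$.
\end{proof}

Call an open set $\Omega\supset K_0$ {\em admissible} if $\Omega=\{\varrho<0\}$, where $\varrho$ is a smooth psh exhaustion function, strictly psh on $X\setminus E$, with regular value $0$. Any $\phi\in C^\infty(\partial\Omega)$ has an extension supported near $\partial\Omega$, and $\phi+C\varrho$ is then psh for large $C$. By (C), applied to $\uu+\phi+C\varrho$, and by comparison, there is a unique $\omega$-psh $u\in C^0(\ov\Omega)$ with
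\begin{equation}\label{eq:dp}
\omega_u^n=\mu\ \text{ in }\Omega,\qquad u=\uu+\phi\ \text{ on }\partial\Omega.
\end{equation}
Let $\cS(\Omega)$ be the set of these solutions, for all smooth $\phi$.

\begin{prop}\label{prop:holder}
Let $\Omega$ be admissible and $0<\gamma<\alpha/(n+1)$.

{\rm(a)} Every $u\in\cS(\Omega)$ extends to an $\omega$-psh function in $C^\gamma(X)$.

{\rm(b)} Let $U_0\Subset U\Subset X\setminus K_0$ be open, let $K\subset\ov\Omega\setminus U$ be compact, and let $\Lambda$ be a continuous psh function on $X$ with
\begin{equation}\label{eq:weight}
\Lambda\leq0\ \text{ on }\ov\Omega,\qquad\Lambda\leq-1\ \text{ on }U,\qquad\Lambda\geq-\kappa\ \text{ on }K.
\end{equation}
Suppose that $u$ solves \eqref{eq:dp} with $\phi\geq0$, and that for some $M,M_0\geq1$
$$\|\phi\|_{C^2(\partial\Omega)}\leq M,\qquad\|\phi\|_{C^2(\partial\Omega\setminus U_0)}+\sup_{\ov\Omega\setminus U_0}|u|\leq M_0.$$
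Then $\|u\|_{C^\gamma(K)}\leq CM^{2\kappa}$, where $C$ may depend on $M_0$ but not on $u$ and $M$.
\end{prop}

\begin{proof}
We prove (b) first. All constants are independent of $u$ and $M$. By comparison, $u\geq\uu$ on $\ov\Omega$.

{\em Extension and boundary estimate.} Choose $U_0\Subset U_1\Subset U_2\Subset U$. For $j=0,1$ let $0\leq\chi_j\leq1$ be smooth, zero near $\ov{U_j}$ and equal to $1$ outside $U_{j+1}$. Extend $\phi$, with support in a thin collar of $\partial\Omega$, so that $\|\phi\|_{C^2}\leq CM$ and $\|\chi_0\phi\|_{C^2}\leq C$. For a large constant $A$, each of
$$\ell_0=\uu+\chi_0\phi+A\varrho,\qquad\ell_1=\uu+\phi+M(A\varrho-\chi_1)$$
is the sum of $\uu$ and a psh function. Their maximum equals $u$ on $\partial\Omega$, so by comparison it is at most $u$ in $\Omega$. Setting $u=\max\{\ell_0,\ell_1\}$ outside $\Omega$ therefore gives a continuous $\omega$-psh function on $X$. Put $\Omega^+=\{\varrho<1/A\}$, and note that $\ell_1\leq\ell_0$ on $\Omega^+\setminus U_2$.

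Let $H\in C^\infty(\ov\Omega)$ solve ${\rm tr}_\omega dd^cH=-1$ with $H=0$ on $\partial\Omega$. For $0<t\leq1$ take uniformly bounded smooth functions $g_t$ with $\|g_t\|_{C^2}\leq Ct^{\alpha-2}$ and $|g_t-\uu|\leq Ct^\alpha$ near $\partial\Omega$. As ${\rm tr}_\omega dd^cu\geq-n$, the maximum principle gives
\begin{align*}
u&\leq g_t+\phi+Ct^\alpha+CMt^{\alpha-2}H&&\text{on }\ov\Omega,\\
u&\leq g_t+\chi_0\phi+C'(1-\chi_0)+Ct^\alpha+Ct^{\alpha-2}H&&\text{on }\ov\Omega\setminus U_0.
\end{align*}
We use these with $t=1$ and with $t={\rm dist}(x,y)^{1/2}$, and recall that $\gamma<\alpha/2$. This yields
\begin{equation}\label{eq:sup}
|u|\leq CM\ \text{ on }\Omega^+,\qquad|u|\leq C\ \text{ on }\Omega^+\setminus U_2,
\end{equation}
and, for $x\in\partial\Omega$ and $y$ within a small fixed distance of $x$,
\begin{equation}\label{eq:bdry}
u(y)-u(x)\leq\begin{cases}CM\,{\rm dist}(x,y)^\gamma&\text{if }x\in U,\\ C\,{\rm dist}(x,y)^\gamma&\text{if }x\notin U.\end{cases}
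\end{equation}

{\em Regularization.} Cover $\ov\Omega$ by finitely many coordinate balls $B_i$ with $3B_i\Subset\Omega^+$. On $\ov{2B_i}$ put $u_{i,t}(z)=\max_{|h|\leq t}u(z+h)$ and, for small $0<\delta\leq b$,
$$w_i=\inf_{0<t\leq\delta}\Big(u_{i,t}+C_1\frac{t^2}{\delta}+b\log\frac\delta t\Big).$$
As $u$ is bounded and continuous, the infimum is attained and $w_i$ is continuous. For $|h|\leq1$ and $\tau\in\bC$, $|\tau|\leq\delta$, the pull-back of $\omega$ by $(z,\tau)\mapsto z+\tau h$ is at most $(1+C\delta)\omega(z)+C_1\delta^{-1}dd^c|\tau|^2$, if $C_1$ is large. So $u_{i,|\tau|}(z)+C_1|\tau|^2/\delta$ is psh with respect to the form $(1+C\delta)\omega(z)$. Locally this form lies below a constant form which is at most $(1+2C\delta)\omega$. By Kiselman's minimum principle \cite{Ki78}, $w_i$ is therefore $(1+2C\delta)\omega$-psh.

On overlaps $u_{i,t}\leq u_{j,A_1t}$ for a constant $A_1\geq1$, and hence $w_i\leq w_j+b\log A_1$. Take smooth $\xi_i\leq0$ with $\xi_i=0$ on $B_i$ and $\xi_i<-\log A_1$ near $\partial(2B_i)$. Then
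$$w(x)=\max\{w_i(x)+b\,\xi_i(x):\ x\in2B_i\}$$
is continuous and $(1+C_2b)\omega$-psh near $\ov\Omega$.

{\em The weight.} Put $L=\gamma^{-1}\log M$ and $\tilde w=w+bL\Lambda$. Test the infimum with $t=\delta e^{-L}$ on $U$ and with $t=\delta$ elsewhere. By \eqref{eq:weight}, with this choice of $t$,
$$\tilde w\leq\max_iu_{i,t}+C_1\delta\quad\text{on }\ov\Omega.$$
Since $Me^{-\alpha L}\leq Me^{-\gamma L}=1$, it follows from \eqref{eq:sup}, \eqref{eq:bdry} and Lemma~\ref{lem:l1} that
$$\tilde w\leq u+C\delta^\gamma\ \text{ on }\partial\Omega,\qquad\int_\Omega(\tilde w-u)_+\,d\mu\leq C\delta^\alpha.$$
Let $q=\alpha/\gamma-1>n$, $b=C_3\delta^\gamma$ and $\ve=2C_2b$. Here $C_3$ is large, and $\delta\leq\delta_0$ is so small that $\ve\leq1/2$. The function $v=(1-\ve)\tilde w+\ve\uu$ is $\omega$-psh. Since $\uu\leq u$, we have $v\leq u+b$ on $\partial\Omega$ and
$$\mu(\Omega\cap\{v>u+b\})\leq C\delta^\alpha/b\leq c_0\ve^q.$$
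Lemma~\ref{lem:stab}, for $u+b$ and $v$ with $Z=G=\Omega$, gives
$$(1-\ve)^2(\tilde w-\uu)\leq u-\uu+b+\ve.$$
On $K$ the function $u-\uu$ is uniformly bounded. So there $w\leq u+bT$, where $T=C+\kappa L$.

Let $x\in K\cap B_i$, and let $t$ realize $w_i(x)\leq w(x)$. Both $u_{i,t}(x)-u(x)$ and $b\log(\delta/t)$ are non-negative, hence both are at most $bT$. Thus $t\geq\delta e^{-T}$, and $u(y)-u(x)\leq C_3T\delta^\gamma$ for $|y-x|\leq\delta e^{-T}$. As $\delta\leq\delta_0$ is arbitrary,
$$u(y)-u(x)\leq CTe^{\gamma T}|y-x|^\gamma\leq CM^{2\kappa}|y-x|^\gamma\quad\text{for }|y-x|\leq\delta_0e^{-T}.$$
For the other pairs of points of $K$ the required bound follows from $|u|\leq M_0$. This proves (b).

For (a), add a constant to $u$ and apply (b) with $U=\emptyset$, $\Lambda=0$, $K=\ov\Omega$. The extension constructed above is of class $C^\alpha$ on $X\setminus\Omega$.
\end{proof}

Finally we describe the sets in which the bumps will lie.

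\begin{defn}
Let $P$ be a coordinate polydisc, with any center and radii, and put
$$r(z)=\Re z_n+\sum_{1<j<n}(\Re z_j)^2.$$
The set $\Sigma=P\cap\{r>0\}$ is a {\em cap} of a closed set $F$ if $r<0$ on $F\cap\partial P$.
\end{defn}

\begin{lem}\label{lem:caps}
The exhaustion $\rho$ can be chosen so that $\rho<0$ on $K_0$, its critical points in $\{\rho\geq0\}$ are isolated, and each point $x$ with $\rho(x)>0$ lies in a cap of $\{\rho\leq\rho(x)\}$ with $\ov P$ in any given neighborhood of $x$.
\end{lem}

\begin{proof}
Suppose that $d\rho(x)\neq0$. Taking the Levi polynomial as $z_n$, we find coordinates centered at $x$ in which $\rho-\rho(x)\geq\Re z_n+2\tau|z|^2$ for some $\tau>0$. On $\{\rho\leq\rho(x)\}$ we then have
$$\Re z_n+\tau\sum_{1<j<n}(\Re z_j)^2+\tau'\leq\tau'-\tau|z|^2.$$
Take a small polydisc centered at $0$, and then a small $\tau'>0$. After translating $z_n$ and rescaling the other coordinates we get a cap containing $x$.

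Apply this to the function $\Im z_n+|\Im z|^2$ on $\bC^n$. It shows that $\bR^n$ has a cap containing $0$. By compactness of $\partial P$ this is also a cap of the cone $\{|\Im z|^2\leq\eta|\Re z|^2\}$ for some $\eta>0$. Dilations give arbitrarily small caps of this cone containing $0$.

Now subtract a constant from $\rho$ and perturb it, so that $\rho<0$ on $K_0$ and the critical points in $\{\rho\geq0\}$ are non-degenerate. Near such a point $x$, in suitable coordinates,
$$\rho=\rho(x)+Q_1+O(|z|^3),\qquad Q_1=\sum_j\big(|z_j|^2-\lambda_j\Re z_j^2\big),\quad0\leq\lambda_j\neq1.$$
Define $Q_0$ by replacing each $\lambda_j<1$ by $0$ and each $\lambda_j>1$ by $1+\eta$. All convex combinations of $Q_0$ and $Q_1$ are non-degenerate and have the same Levi form. Replace $\rho$ by $\rho+\xi(L^{-1}\log|z|)(Q_0-Q_1)$, where $0\leq\xi\leq1$ is smooth, $\xi=1$ on $(-\infty,-2]$ and $\xi=0$ on $[-1,\infty)$. The derivatives of $\xi$ contribute $O(|z|/L)$ to the gradient and $O(1/L)$ to the Levi form. So for large $L$ the new function is strictly psh near $x$ and has no new critical points. Close to $x$ it equals $\rho(x)+Q_0$, and $\{Q_0\leq0\}$ lies in the cone above. Do this at each critical point in $\{\rho>0\}$.
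\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

Necessity holds because locally $\omega_\vphi^n\leq(dd^c(\vphi+C|z|^2))^n$. For compact $X$ sufficiency is \cite[Theorem~1.3]{KN18}. We keep the notation of Section~2 and treat the non-compact case. The main step is the following.

\begin{prop}\label{prop:cap}
Let $0<\sigma<\gamma<\alpha/(n+1)$ and $0<\kappa<\gamma(\gamma-\sigma)/16$. Let $\Omega'$ and $\Omega$ be admissible sets which coincide outside a compact subset of a cap $\Sigma=P\cap\{r>0\}$ of $\ov\Omega$. Let $U$, $K$, $\Lambda$ be as in Proposition~\ref{prop:holder}{\rm(b)}, with $\ov P\subset U$. Then every $u\in\cS(\Omega')$ is a limit in $C^\sigma(K)$ of elements of $\cS(\Omega)$.
\end{prop}

\begin{proof}
Extend $u$ to an $\omega$-psh function in $C^\gamma(X)$. Below $\ve>0$ is small, $k=\ve^{-3}$, and constants do not depend on $\ve$.

The function $t\mapsto\mu(P\cap\{r\leq t\})$ is differentiable almost everywhere. Translating $z_n$ slightly, so that the cap grows, we may thus assume that
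\begin{equation}\label{eq:slab}
\mu(P\cap\{|r|\leq t\})\leq Ct\quad\text{for }t>0.
\end{equation}
Fix $\eta>0$ with $r<-\eta$ on $\ov\Omega\cap\partial P$. Then $Y=\ov\Omega\cap P\cap\{r\geq-\eta\}$ is compact. Write $z''=(z_2,\dots,z_n)$ and, after translating $z_1$, $P=\{|z_1|<R\}\times P''$.

\medskip
{\em The shear.} Solving a Poisson equation in $z_1$, we find a smooth function $g$ near $\ov P$ such that $\Theta=\omega-dd^cg$ vanishes on the lines $\{z''={\rm const}\}$. Then
\begin{equation}\label{eq:theta}
\pm\Theta\leq\ve\,dd^c|z_1|^2+C\ve^{-1}dd^c|z''|^2.
\end{equation}
Take $R_1$ slightly larger than $R$ and $A$ large. Gluing $u+g$ with $A(|z_1|-R_1)$ by a maximum, we get a function $F$ of class $C^\gamma$ near $\bC\times\ov{P''}$ which equals $u+g$ near $\ov P$. Since $dd^c(u+g)\geq-\Theta$,
\begin{equation}\label{eq:F}
F+\ve|z_1|^2+C\ve^{-1}|z''|^2\quad\text{is psh.}
\end{equation}

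Consider the theta function $\vartheta(t)=\sum_{l\in\mathbb Z}e^{2lt-l^2}$. The function $|\vartheta(t)|e^{-(\Re t)^2}$ has periods $1$ and $i\pi$. So it is bounded, and it is bounded away from zero on a translate $\Gamma$ of the grid $\{\Re t\in\mathbb Z\}\cup\{\Im t\in\pi\mathbb Z\}$ which avoids the zeros of $\vartheta$. Put
$$\zeta(z'')=e^{kz_n}\prod_{1<j<n}\vartheta(\sqrt k\,z_j).$$
Call $z$ a {\em grid point} if $\sqrt k\,z_j\in\Gamma$ for all $1<j<n$. For $n=2$ every point is a grid point. We have
\begin{equation}\label{eq:zeta}
|\zeta|\leq C_0e^{kr}\ \text{ everywhere},\qquad|\zeta|\geq C_0^{-1}e^{kr}\ \text{ at grid points}.
\end{equation}
Fix $a\geq1$ with $e^a>C_0(2R+1)$, and define
$$W(z)=F(z_1+\zeta(z''),z'')-g(z).$$
On $\ov P\cap\{r\leq3a\ve^3\}$ we have $|\zeta|\leq C$, and $|d\zeta|\leq Ck$ by the Cauchy estimates. Hence $|W|\leq C$ there. On $\ov P\cap\{r\leq-\ve^2\}$ we have $|\zeta|\leq C_0e^{-1/\ve}$, and so $|W-u|\leq\ve$.

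\medskip
{\em An approximate subsolution.} For a constant $\lambda$ put
$$V=W+\ve\big(|z_1+\zeta|^2+|z_1|^2\big)+\lambda\ve^{-1}\big(e^{r+2\ve^2}-1\big).$$
The shear $z\mapsto(z_1+\zeta,z'')$ preserves $z''$, and $dd^ce^r\geq C^{-1}dd^c|z''|^2$ on $\ov P$. So \eqref{eq:theta} and \eqref{eq:F} give
$$\omega_V\geq\ve^{-1}(\lambda C^{-1}-2C)\,dd^c|z''|^2.$$
Fix $\lambda$ so large that $V$ is $\omega$-psh in $P$, and that
$$V<u\ \text{ on }\{r=-3\ve^2\},\qquad V>u\ \text{ on }\{r=-\ve^2\}.$$
This is possible because the last term of $V$ is at most $-\lambda\ve/2$ on the first set and at least $\lambda\ve$ on the second. In the layer $\{-3\ve^2\leq r\leq3a\ve^3\}$ we have $|V-W|\leq C\ve$, so $V$ is uniformly bounded there. Hence, for a large constant $\lambda'$, the function $\ell=\uu+\lambda'(kr-2a)$ is less than $V$ on $\{r=a\ve^3\}$ and greater than $V$ on $\{r=3a\ve^3\}$. Define on $\ov P$
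$$v=\begin{cases}u&\text{if }r\leq-3\ve^2,\\ \max\{u,V\}&\text{if }-3\ve^2\leq r\leq-\ve^2,\\ V&\text{if }-\ve^2\leq r\leq a\ve^3,\\ \max\{V,\ell\}&\text{if }a\ve^3\leq r\leq3a\ve^3,\\ \ell&\text{if }r\geq3a\ve^3,\end{cases}$$
and put $v=u$ on $\ov\Omega\setminus P$. This function is $\omega$-psh in $P$ and in $\Omega$. It satisfies $v\geq-C$, $\|v\|_{C^\gamma(\ov\Omega)}\leq C\ve^{-3}$, and
\begin{equation}\label{eq:vW}
v\leq W+C\ve\quad\text{on }\ov P\cap\{r\leq a\ve^3\}.
\end{equation}
Since $r$ is psh and $\Omega\setminus\Sigma\subset\Omega'$, we have $\omega_v^n\geq\mu$ in $\Omega$ outside $Z=\Omega\cap P\cap\{|r|\leq3\ve^2\}$. By \eqref{eq:slab}, $\mu(Z)\leq C\ve^2$.

\medskip
{\em The new solution.} Keeping $v$ fixed, lower $\uu$ by a constant independent of $\ve$ so that $\uu+1\leq v$ on $\ov\Omega$. Choose an open set $U_0$ with $\ov P\subset U_0\Subset U$. On $\partial\Omega\setminus P$ the function $v-\uu$ equals $u-\uu$, which is smooth and independent of $\ve$. Mollify $v-\uu$ on $\partial\Omega$ at a scale which is a small multiple of $\ve^{4/\gamma}$, and subtract $\ve/2$. Patch the result with $v-\uu$ by a fixed cut-off function, supported in $U_0$ and equal to $1$ near $\ov P$. We obtain a smooth $\phi\geq0$ on $\partial\Omega$ with
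$$v-\ve\leq\uu+\phi\leq v,\qquad\|\phi\|_{C^2}\leq C\ve^{-8/\gamma},\qquad\phi=u-\uu\ \text{ outside }U_0.$$
Let $u_\ve\in\cS(\Omega)$ be the corresponding solution of \eqref{eq:dp}. Apply Lemma~\ref{lem:stab} to $u_\ve+\ve$ and $v$, with $q=2n$ and with the parameter $C\ve^{1/n}$. As $\gamma<1/n$, this gives
\begin{equation}\label{eq:lower}
u_\ve\geq u-C\ve^\gamma\quad\text{on }\ov\Omega\setminus P.
\end{equation}
The opposite inequality rests on the following claim.

\begin{claim}\label{claim}
We have $u_\ve\leq u+C\ve^\gamma$ on $Y\cap\{r=-4\ve^2\}$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim}]
Put $\hat u=\max\{u_\ve,v\}$ on $\ov P\cap\ov\Omega$ and $\hat u=v$ on $\ov P\setminus\ov\Omega$. Since $u_\ve\leq v$ on $\partial\Omega$, this function is continuous on $\ov P$ and $\omega$-psh in $P$. It equals $v$ on $\partial P\cap\{r\geq-\eta\}$. The function $\hat u+g$ is subharmonic in $z_1$, and $r$ does not depend on $z_1$. So \eqref{eq:vW} and the maximum principle give
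\begin{equation}\label{eq:rough}
\hat u\leq C\quad\text{on }P\cap\{-\eta\leq r\leq a\ve^3\}.
\end{equation}

First let $z^0$ be a grid point within distance $\ve$ of $Y$, with $-4\ve^2\leq r(z^0)\leq-3\ve^2$. We show that
\begin{equation}\label{eq:grid}
\hat u(z^0)\leq u(z^0)+C\ve^\gamma.
\end{equation}
Put $z''(t)=(z^0_2,\dots,z^0_{n-1},t)$ and $\beta=z_1^0+\zeta(z''(z_n^0))$, so that $|\beta-z_1^0|\leq\ve$. Consider the holomorphic curve
$$z(t)=\big(\beta-\zeta(z''(t)),\,z''(t)\big),\qquad z(z_n^0)=z^0.$$
Let $t_1=z_n^0+a\ve^3-r(z^0)$, and let $D$ be the half-disc $\{|t-t_1|<\ve,\ \Re t<\Re t_1\}$. It contains $z_n^0$, and $|z_n^0-t_1|\leq5\ve^2$. For $t\in\ov D$ we have $z''(t)\in P''$ and $-\eta\leq r(z(t))\leq a\ve^3$. By \eqref{eq:theta} the function
$$\Psi(t)=(\hat u+g+\ve|z_1|^2)(z(t))+C\ve^{-1}|t-t_1|^2$$
is subharmonic on $D'=\{t\in D:\ z(t)\in P\}$.

On the diameter of $D$ we have $kr=a$, so $|\zeta|>2R+1$ by \eqref{eq:zeta}, and $z(t)\notin\ov P$. Thus $\partial D'$ does not meet the diameter. At points of $\partial D'$ with $z(t)\in\partial P$ we have $\hat u=v$, and \eqref{eq:vW} gives
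$$\Psi(t)\leq F(\beta,z''(t))+C\ve\leq F(z^0)+C\ve^\gamma.$$
The remaining points of $\partial D'$ lie on the semicircle, and there $\Psi\leq C$ by \eqref{eq:rough}. The harmonic measure of the semicircle in $D$ at $z_n^0$ is at most $C|z_n^0-t_1|/\ve\leq C\ve$. Hence $\Psi(z_n^0)\leq F(z^0)+C\ve^\gamma$, which gives \eqref{eq:grid}.

Now let $z^0\in Y$ be any point with $r(z^0)=-4\ve^2$. If $n=2$ we are done. Otherwise choose closed cells $R_j\ni z_j^0$ of the grid $k^{-1/2}\Gamma$, for $1<j<n$, and map their product into $P$ by
$$(z_2,\dots,z_{n-1})\mapsto\Big(z_1^0,z_2,\dots,z_{n-1},\,z_n^0-2\sum_{1<j<n}(\Re z_j^0)(z_j-z_j^0)\Big).$$
The image has diameter $O(\ve^{3/2})$, and on it
$$r=-4\ve^2+\sum_{1<j<n}\big(\Re(z_j-z_j^0)\big)^2\in[-4\ve^2,-3\ve^2].$$
The set $\prod\partial R_j$ is mapped to grid points, where \eqref{eq:grid} holds. The maximum principle for the psh function $\hat u+C|z-z^0|^2$ now gives $\hat u(z^0)\leq u(z^0)+C\ve^\gamma$.
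\end{proof}

Let $G=\Omega\setminus(Y\cap\{r\geq-4\ve^2\})$. Both $u$ and $u_\ve$ solve the equation in $G$. On $\partial G$ we have $u_\ve\leq u+C\ve^\gamma$, by the claim and because $u_\ve\leq v=u$ on the rest of $\partial G$. The comparison principle and \eqref{eq:lower} give
$$|u_\ve-u|\leq C\ve^\gamma\quad\text{on }\ov\Omega\setminus P.$$
So Proposition~\ref{prop:holder}(b) applies with $M=C\ve^{-8/\gamma}$ and with $M_0$ independent of $\ve$. It yields $\|u_\ve\|_{C^\gamma(K)}\leq C\ve^{-16\kappa/\gamma}$. By interpolation,
$$\|u_\ve-u\|_{C^\sigma(K)}\leq C\|u_\ve-u\|_{L^\infty(K)}^{1-\sigma/\gamma}\|u_\ve-u\|_{C^\gamma(K)}^{\sigma/\gamma}\leq C\ve^{\gamma-\sigma-16\kappa/\gamma},$$
which tends to $0$ with $\ve$.
\end{proof}

{\em From one sublevel set to another.} Let $\rho$ be as in Lemma~\ref{lem:caps}. For a regular value $t>0$ write $\cS_t=\cS(\{\rho<t\})$.

\begin{lem}\label{lem:runge}
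Let $0<\sigma<\alpha/(n+1)$, $t_0\geq0$ and $K=\{\rho\leq t_0\}$. If $t_0<t'<t$, where $t'$ and $t$ are regular values of $\rho$, then every element of $\cS_{t'}$ is a limit in $C^\sigma(K)$ of elements of $\cS_t$.
\end{lem}

\begin{proof}
The assertion is transitive and regular values are dense. By compactness it is enough to prove it for $t',t$ in a small interval $(\tau-\eta,\tau+\eta)$ around a given $\tau>t_0$. Choose $\gamma$ and $\kappa$ as in Proposition~\ref{prop:cap}.

Let $\rho(x)=\tau$. Since $x\notin K\supset E$, there are holomorphic functions $f_1,\dots,f_m$ on $X$ which vanish at $x$, have no common zero on $K$, and satisfy $\sum|f_j|^2\leq1$ on $\{\rho\leq\tau+1\}$. For small $\lambda>0$ the psh function
$$\Lambda_x=\max\Big\{\lambda\log\sum|f_j|^2,\,-1\Big\}$$
is at least $-\kappa$ on $K$. It is non-positive on $\{\rho\leq\tau+1\}$ and equals $-1$ on a neighborhood $U_x\Subset X\setminus K$ of $x$. By Lemma~\ref{lem:caps}, $x$ lies in a cap of $\{\rho\leq\tau\}$ whose closed polydisc is contained in $U_x$.

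Finitely many of these caps, $\Sigma_1,\dots,\Sigma_N$, cover $\{\rho=\tau\}$. Take smooth $\chi_i\geq0$ with compact support in $\Sigma_i$ such that $\sum\chi_i\leq1$, with equality near $\{\rho=\tau\}$. We may assume that each $\chi_i$ is identically $0$ or $1$ near each critical point of $\rho$. Put
$$\varrho_i=\rho-t'-(t-t')(\chi_1+\dots+\chi_i),\qquad\Omega_i=\{\varrho_i<0\},\qquad 0\leq i\leq N.$$
For small $\eta$ each $\varrho_i$ is psh, strictly psh outside $E$, and has the same critical points as $\rho$. At such a point it equals $\rho-t'$ or $\rho-t$, which is not zero. So the sets
$$\{\rho<t'\}=\Omega_0\subset\Omega_1\subset\dots\subset\Omega_N=\{\rho<t\}$$
are admissible. Moreover, for small $\eta$, $\Sigma_i$ is a cap of $\{\rho\leq\tau+\eta\}$, hence of $\ov{\Omega_i}$. The sets $\Omega_{i-1}$ and $\Omega_i$ coincide outside $\operatorname{supp}\chi_i$. Now apply Proposition~\ref{prop:cap} $N$ times.
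\end{proof}

{\em The global solution.} Let $t_0=0$ and choose regular values $0<t_1<t_2<\cdots$ of $\rho$ tending to infinity. Put $K_j=\{\rho\leq t_{j-1}\}$ for $j\geq1$, and let $0<\sigma_j<\alpha/(n+1)$ increase to $\alpha/(n+1)$. Start with any $u_1\in\cS_{t_1}$. Lemma~\ref{lem:runge} gives successively $u_{j+1}\in\cS_{t_{j+1}}$ with
$$\|u_{j+1}-u_j\|_{C^{\sigma_j}(K_j)}\leq2^{-j}.$$
Let $\gamma<\alpha/(n+1)$. Each $u_j$ is of class $C^\gamma$ by Proposition~\ref{prop:holder}(a). Hence the sequence converges in $C^\gamma$ on every compact subset of $X$, and its limit $\vphi$ is an $\omega$-psh function in $C^\gamma(X)$. The Monge-Amp\`ere operator is continuous under locally uniform convergence, so $(\omega+dd^c\vphi)^n=\mu$ on $X$. This proves Theorem~\ref{thm:main}. \qed

\end{document}
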